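\documentclass{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,dsfont}

\newcommand{\ch}[1]{\mathcal{#1}}
\newcommand{\openone}{\mathds{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{dfn}{Definition}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Optimal witnesses for arbitrary communication games and a converse to the Frenkel--Weiner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Weiner proved that one use of a noiseless quantum channel is worth exactly as much as a classical channel in every communication game in which the receiver has no input. We determine how far this equivalence extends to noisy channels. It holds for a class of generalized shifted-depolarizing channels, whose optimal payoff we give in closed form for all games. Conversely, it holds for no other channel with qubit output, and for no other invertible channel of sufficiently low noise in any dimension. For invertible qubit channels we obtain a dichotomy: either two orthogonal states are optimal for all games, or no fixed number of states is. Amplitude damping is of the second kind. We also solve the discrimination game with an arbitrary prior for every qubit channel, and find the signaling dimension of every shifted-depolarizing channel.
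\end{abstract}

\section{Introduction}

A referee hands Alice a letter, Bob must answer with a letter of his own, and the two are paid according to the resulting pair. Their only link is a single use of a noisy quantum channel. Can they plan as if the link were one fixed classical channel, whatever the payoff table turns out to be?

Dall'Arno, Brandsen, and Buscemi~\cite{DBB20} called the best average payoff the \emph{communication utility}. It is the optimal value of a linear witness on the correlations that the channel can produce. For noiseless channels the answer to our question is yes, by the theorem of Frenkel and Weiner~\cite{FW15}. Ref.~\cite{DBB20} solves several further channels for all games. For the Pauli, shifted-depolarizing, amplitude-damping, and cloning channels, however, it solves only games with two outputs, where two orthogonal states are always optimal.

Frenkel~\cite{Fre22} later extended the Frenkel--Weiner theorem to unitarily invariant noise. This settles the depolarizing channel and, implicitly, the Pauli channels. For the non-unital channels in the list above, the results known to us concern particular witnesses: binary games~\cite{DBB17,DLT13}, discrimination of equiprobable letters~\cite{CGDJ23}, and bounds on the signaling dimension~\cite{DC21,Fre22}. We know of no earlier classification of the channels for which the answer is yes.

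We consider three classes of games:
\begin{itemize}
\item \emph{Arbitrary games}, with any real payoff matrix;
\item \emph{Discrimination games}, with a diagonal, nonnegative payoff matrix of any size;
\item \emph{Ternary-output games}, where Bob has three answers.
\end{itemize}

For arbitrary games, we compute the utility of a class of channels that contains all shifted-depolarizing channels, and we close the gap on their signaling dimension left in Refs.~\cite{DC21,Fre22}. Our main result is the converse: this class contains every qubit-output channel that is equivalent to a classical one, and every invertible channel in dimension $d$ whose smallest classical equivalent has $d$ inputs and $d$ outputs. For discrimination games, we extend the noiseless result of Elron and Eldar~\cite{EE07} to all qubit channels. For ternary-output games, we show that every invertible qubit channel outside the class requires arbitrarily many signal states.

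Section~\ref{sec:utility} fixes the setting. Section~\ref{sec:arbitrary} treats arbitrary games, and Section~\ref{sec:converse} proves the converse. Discrimination and ternary-output games are the subjects of Sections~\ref{sec:discrimination} and~\ref{sec:ternary}. Section~\ref{sec:conclusion} lists what remains open.

\section{Utility of quantum channels}
\label{sec:utility}

All Hilbert spaces have finite dimension at least two. A channel $\ch{C}$ is a completely positive trace-preserving map from operators on $\ch{H}$ to operators on $\ch{K}$, and $\ch{C}^\dagger$ is its adjoint. We call $\ch{C}$ \emph{invertible} if it is bijective as a linear map. A game is a real $n\times m$ matrix $g$, in which the prior on Alice's letter has been absorbed. The identity matrix of size $l$, regarded as a game, is denoted by $I_l$.

\begin{dfn}[Communication utility~\cite{DBB20}]
The utility of $\ch{C}$ for $g$ is
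\begin{align*}
U(\ch{C},g):=\max_{\{\rho_x\},\{\pi_y\}}\sum_{x,y}g_{x,y}\Tr[\ch{C}(\rho_x)\pi_y],
\end{align*}
where the encoding $\{\rho_x\}$ is a family of states and the decoding $\{\pi_y\}$ is a positive-operator valued measure (POVM).
\end{dfn}

Thus $U(\ch{C},\cdot)$ is the support function of the convex hull $S_{n,m}(\ch{C})$ of the correlations $\Tr[\ch{C}(\rho_x)\pi_y]$. This hull is the set attainable with shared randomness.

A classical channel is a finite column-stochastic matrix $W(y|x)$. Its set $S_{n,m}(W)$ is the polytope spanned by the matrices $RWE$, where the encoding $E$ and the decoding $R$ are deterministic stochastic matrices.

\begin{dfn}[Classical utility]
Two channels are \emph{equivalent} if their utilities agree for all games. A channel has \emph{classical utility} if it is equivalent to some classical channel. A \emph{minimal equivalent} is an equivalent classical channel with the least total number of inputs and outputs.
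\end{dfn}

This is the equivalence induced by Shannon's ordering~\cite{Sha58}. Table~\ref{tab:results} summarizes the utilities that we obtain.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Channel} & \textbf{Game} & \textbf{Utility}\\
\hline\hline
Generalized shifted-depolarizing & Any & Eq.~\eqref{eq:gsd}\\
\hline
Qubit, shifted along a longest axis & Any & Eq.~\eqref{eq:axis}\\
\hline
Any qubit channel & Discrimination & Eq.~\eqref{eq:disc}\\
\hline
Amplitude damping & Discrimination & Eq.~\eqref{eq:addisc}\\
\hline
Other invertible qubit channels & A ternary family & Eq.~\eqref{eq:ternary}\\
\hline
\end{tabular}
\caption{Utilities computed in this work.}
\label{tab:results}
\end{table}

We rely on two published results.

\begin{lmm}[Frenkel~\cite{Fre22}]
\label{lmm:frenkel}
Let $\{\pi_y\}$ be a POVM and $\{\tau_x\}$ finitely many states on $\mathbb{C}^d$. The matrix $\Tr[\tau_x\pi_y]$ is a convex combination of matrices of the form $\sum_{k:\,y_k=y}\xi_x(k)$. Here $(y_1,\dots,y_d)$ is a list of outcomes, with repetitions allowed, and each $\xi_x$ is a convex combination of permutations of the eigenvalue vector of $\tau_x$.
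\end{lmm}

\begin{lmm}[Holevo~\cite{Hol73}; Yuen, Kennedy, and Lax~\cite{YKL75}]
\label{lmm:ykl}
Let $\Gamma_y$ be Hermitian operators. If the POVM $\{\pi_y\}$ maximizes $\sum_y\Tr[\Gamma_y\pi_y]$, then $\pi_y(\Gamma_y-\Gamma_{y'})\pi_{y'}=0$ for all $y,y'$.
\end{lmm}

\section{Utility for arbitrary games}
\label{sec:arbitrary}

We first introduce the class that will turn out to be the right one.

\begin{dfn}[Generalized shifted-depolarizing channel]
Let $d=\dim\ch{K}$. A channel is generalized shifted-depolarizing (GSD) if
\begin{align*}
\ch{C}(\rho)=\lambda\Phi(\rho)+(1-\lambda)\Tr[\rho]\,\sigma,
\end{align*}
where $\lambda$ is real, $\sigma=\sum_{k=1}^d s_k\proj{k}$ is a state, and $\Phi$ is a positive trace-preserving map such that each $\proj{k}$ equals $\Phi(\psi_k)$ for some state $\psi_k$.
\end{dfn}

Taking $\Phi$ to be the identity gives the shifted-depolarizing channels. Other examples are their compositions with dephasing in the eigenbasis of $\sigma$, and the transpose-depolarizing channels.

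The next proposition is a short consequence of Frenkel's theorem. The additional step is to treat $\sigma$ as one more signal.

\begin{prop}
\label{prop:gsd}
A GSD channel is equivalent to the classical channel
\begin{align}
\label{eq:W}
W(y|x)=\lambda\delta_{x,y}+(1-\lambda)s_y,\qquad 1\le x,y\le d.
\end{align}
For every game $g$, with $G_y:=\sum_x g_{x,y}$, its utility is
\begin{align}
\label{eq:gsd}
\max_{y_1,\dots,y_d}\Big[\sum_x\max_k\lambda g_{x,y_k}+(1-\lambda)\sum_k s_kG_{y_k}\Big].
\end{align}
\end{prop}

\begin{proof}
Expression~\eqref{eq:gsd} is the utility of $W$, the list $(y_k)$ being the decoding. The channel realizes $W$ with the inputs $\psi_k$ and the measurement $\{\proj{k}\}$, which gives the lower bound.

The payoff of any strategy is
\begin{align*}
\sum_{x,y}\lambda g_{x,y}\Tr[\Phi(\rho_x)\pi_y]+(1-\lambda)\sum_yG_y\Tr[\sigma\pi_y].
\end{align*}
Apply Lemma~\ref{lmm:frenkel} to the $n+1$ states $\Phi(\rho_x)$ and $\sigma$. By linearity, the payoff is at most the maximum of
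\begin{align*}
\sum_x\max_k\lambda g_{x,y_k}+(1-\lambda)\sum_k\xi(k)G_{y_k}
\end{align*}
over lists $(y_k)$ and permutations $\xi$ of $(s_k)$. Reordering the list absorbs the permutation.
\end{proof}

For later use, note that the channel~\eqref{eq:W}, with deterministic $E$ and $R$, earns in the game $I_l$ the payoff
\begin{align}
\label{eq:trace}
\Tr[RWE]=1-\lambda+\lambda\Tr[RE].
\end{align}
Here $\Tr[RE]$ counts the fixed points of the map $RE$.

The \emph{signaling dimension} of $\ch{C}$ is the least $k$ such that a noiseless classical channel with $k$ letters has at least the utility of $\ch{C}$ in every game. For shifted-depolarizing channels, Doolittle and Chitambar~\cite{DC21} located it between $\lceil1+\lambda(d-1)\rceil$ and $\min\{d,\lceil1+\lambda d\rceil\}$. Frenkel~\cite{Fre22} proved the lower bound tight when $\sigma$ is sufficiently mixed. No condition on $\sigma$ is needed.

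\begin{prop}
\label{prop:signaling}
A GSD channel with $0\le\lambda\le1$ has signaling dimension $k=\lceil1+\lambda(d-1)\rceil$.
\end{prop}

\begin{proof}
By Eq.~\eqref{eq:trace}, $U(W,I_d)=1+\lambda(d-1)$, whereas $l$ noiseless letters earn at most $l$. This is the lower bound.

For the upper bound it suffices to simulate $W$, and we may assume $\lambda>0$. The parties share a letter $j$ drawn from $(s_j)$ and a uniformly random set $J$ of $k-1$ letters other than $j$. On input $x\in J$, Alice sends $x$ with probability $\lambda(d-1)/(k-1)\le1$. In all other cases she sends $j$. Her message lies in the $k$-letter alphabet $J\cup\{j\}$, and Bob outputs it. Given $j$, the output distribution is $\lambda\delta_{x,y}+(1-\lambda)\delta_{j,y}$. Averaging over $j$ gives $W$.
\end{proof}

\section{Channels with classical utility}
\label{sec:converse}

We now prove the converse of Proposition~\ref{prop:gsd}. The starting point is that a vertex of a polytope is optimal for an open set of games. The first-order optimality conditions are linear in the game, so they then hold for all games.

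\begin{lmm}
\label{lmm:vertex}
Let $\ch{C}$ have classical utility, with minimal equivalents of $n$ inputs and $m$ outputs. One of them, $W$, is a vertex of the polytope $S_{n,m}(\ch{C})$. Moreover, $W(y|x)=\Tr[\ch{C}(\psi_x)\pi_y]$ for a strategy with the following properties:
\begin{enumerate}
\item the states $\psi_x=\proj{\psi_x}$ are pure and orthogonal, and each $\ket{\psi_x}$ is an eigenvector of all the $\ch{C}^\dagger(\pi_y)$;
\item each $\pi_y$ commutes with all the $\ch{C}(\psi_x)$, and acts as a nonzero projector on the support of $\sum_x\ch{C}(\psi_x)$.
\end{enumerate}
In particular, $n\le\dim\ch{H}$ and $m\le\dim\ch{K}$. If $m=\dim\ch{K}$, then $\pi_y=\proj{y}$ for an orthonormal basis in which all the $\ch{C}(\psi_x)$ are diagonal.
\end{lmm}

\begin{proof}
Take a minimal equivalent $V$ of size $(n,m)$. It belongs to $S_{n,m}(V)=S_{n,m}(\ch{C})$, so $V=\sum_ip_iV_i$ with $p_i>0$ and vertices $V_i=R_iVE_i$. For every game, $U(V_i,g)\le U(V,g)$. By convexity of the utility in the channel, also $U(V,g)\le\sum_ip_iU(V_i,g)$. Hence every $V_i$ is equivalent to $V$, and we set $W:=V_1$. By minimality, $W$ has distinct columns and no zero row.

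As an extreme point of $S_{n,m}(\ch{C})$, the matrix $W$ is produced by a single strategy with pure states $\psi_x$. As a vertex of a polytope, it is optimal for all $g$ in a nonempty open set $O$.

For $g\in O$, optimality of the encoding and Lemma~\ref{lmm:ykl} give
\begin{align*}
(\openone-\psi_x)\sum_yg_{x,y}\ch{C}^\dagger(\pi_y)\ket{\psi_x}&=0,\\
\pi_y\sum_x(g_{x,y}-g_{x,y'})\,\ch{C}(\psi_x)\,\pi_{y'}&=0.
\end{align*}
Both identities are linear in $g$, so they hold for all $g$. We apply them to games with a single nonzero entry.

The first identity says that $\ket{\psi_x}$ is an eigenvector of $\ch{C}^\dagger(\pi_y)$. Its eigenvalue is $W(y|x)$. Since the columns of $W$ are distinct, the $\ket{\psi_x}$ are orthogonal.

With $\tau_x:=\ch{C}(\psi_x)$, the second identity says that $\pi_y\tau_x\pi_{y'}=0$ for $y'\ne y$. Summing over $y'\ne y$ gives $\pi_y\tau_x=\pi_y\tau_x\pi_y$. The right side is Hermitian, so $\pi_y$ commutes with $\tau_x$ and $(\pi_y-\pi_y^2)\tau_x=0$. Thus $\pi_y$ acts as a projector on the support of $\sum_x\tau_x$. This projector is nonzero because $W$ has no zero row. The $m$ projectors sum to the identity on that support, and the remaining claims follow.
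\end{proof}

The next lemma shows that the positivity of $\Phi$ is enforced by a single game.

\begin{lmm}
\label{lmm:positive}
Let $d=\dim\ch{K}$, and let $\ch{C}$ be equivalent to the channel~\eqref{eq:W} with $\lambda\ne0$. Put $\sigma=\sum_ks_k\proj{k}$. If there are states with $\ch{C}(\psi_k)=\lambda\proj{k}+(1-\lambda)\sigma$ for all $k$, then $\ch{C}$ is GSD.
\end{lmm}

\begin{proof}
Define $\Phi(\rho):=\lambda^{-1}(\ch{C}(\rho)-(1-\lambda)\Tr[\rho]\sigma)$. This map preserves trace and Hermiticity, and $\Phi(\psi_k)=\proj{k}$. It remains to prove that it is positive.

Consider the game $-\sgn(\lambda)I_{d+1}$, with letters $0,\dots,d$. By Eq.~\eqref{eq:trace}, its utility is at most $-\sgn(\lambda)(1-\lambda)$. A quantum strategy earns this amount minus $|\lambda|\sum_y\Tr[\Phi(\rho_y)\pi_y]$. Therefore
\begin{align*}
\sum_{y=0}^d\Tr[\Phi(\rho_y)\pi_y]\ge0
\end{align*}
for every strategy.

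Fix a state $\rho$ and a unit vector $\ket{\phi}$, and let $B=(\openone-\epsilon\proj{\phi})^{1/2}$ with $0<\epsilon<1$. Take $\rho_0=\rho$ and $\pi_0=\epsilon\proj{\phi}$. For $k\ge1$ take $\pi_k=B\proj{k}B$ and $\rho_k=\psi_{k'}$, with any $k'\ne k$. Since $|\bra{k'}B\ket{k}|^2=O(\epsilon^2)$, we obtain
\begin{align*}
\epsilon\bra{\phi}\Phi(\rho)\ket{\phi}+O(\epsilon^2)\ge0.
\end{align*}
Letting $\epsilon\to0$ proves the claim.
\end{proof}

We also need an elementary fact on simplices. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb{R}^d$.

\begin{lmm}
\label{lmm:simplex}
Let $W_1,\dots,W_d\in\mathbb{R}^d$ be linearly independent. Suppose that each difference $W_j-W_k$ is a multiple of some $e_a-e_b$. Then, after reordering, $W_x=D+\lambda e_x$ for a vector $D$ and a real $\lambda\ne0$.
\end{lmm}

\begin{proof}
For $j<d$ write $W_j-W_d=\lambda_j(e_{a_j}-e_{b_j})$ with $\lambda_j>0$. By independence, the sets $\{a_j,b_j\}$ are distinct. For $j\ne k$, the difference $W_j-W_k$ has only two nonzero entries. Hence the two sets share exactly one index, and the entries at that index cancel. This means that $\lambda_j=\lambda_k$, and that $a_j=a_k$ or $b_j=b_k$.

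Distinct ordered pairs that agree pairwise in one coordinate all agree in the same coordinate. Indeed, if $a_1=a_2\ne a_l$, then $b_1=b_l=b_2$, which is impossible. If all $b_j$ equal $b$, take $\lambda=\lambda_1$ and $D=W_d-\lambda e_b$. If all $a_j$ equal $a$, take $\lambda=-\lambda_1$ and $D=W_d-\lambda e_a$.
\end{proof}

We can now state the main result.

\begin{prop}[Converse to the Frenkel--Weiner theorem]
\label{prop:main}
An invertible channel $\ch{C}$ on $\mathbb{C}^d$ has a minimal equivalent with $d$ inputs and $d$ outputs if and only if it is GSD. In particular, an invertible channel with $U(\ch{C},I_d)>d-1$ has classical utility if and only if it is GSD.
\end{prop}

\begin{proof}
Suppose that $\ch{C}$ has a minimal equivalent of size $(d,d)$, and take $W$ from Lemma~\ref{lmm:vertex}. Denote its columns by $W_x$. There are orthonormal bases $\{\ket{\psi_x}\}$ and $\{\ket{y}\}$ such that $\ch{C}(\psi_x)=\diag(W_x)$ and each $\ch{C}^\dagger(\proj{y})$ is diagonal in the first basis. Since $\ch{C}$ is injective, $W$ is an invertible matrix.

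\emph{Step 1: an additional optimality condition.} Let $u\in\mathbb{R}^d$, and let $\rho$ be a state with $\Tr[\ch{C}(\rho)\diag(u)]=\max_xu\cdot W_x$. We claim that
\begin{align}
\label{eq:face}
(u_a-u_b)\bra{a}\ch{C}(\rho)\ket{b}=0\quad\text{for all }a,b.
\end{align}

Choose a game $g$ for which $W$ is the only optimal point of $S_{d,d}(\ch{C})$. Form $g^\epsilon$ by adding one input with payoff row $\epsilon u$. The channel $W$ has finitely many deterministic strategies. So for small $\epsilon>0$, an optimal one for $g^\epsilon$ restricts to an optimal one for $g$, that is, to a pair with $RWE=W$. Since $W$ is invertible, $E$ is a permutation, and $RW$ has the same columns as $W$. Consequently
\begin{align*}
U(\ch{C},g^\epsilon)=U(W,g^\epsilon)=U(W,g)+\epsilon\max_xu\cdot W_x.
\end{align*}
This value is attained by the states $\psi_1,\dots,\psi_d,\rho$ and the decoding $\{\proj{y}\}$. Lemma~\ref{lmm:ykl}, applied to
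\begin{align*}
\Gamma_y=\sum_xg_{x,y}\diag(W_x)+\epsilon u_y\ch{C}(\rho),
\end{align*}
now gives Eq.~\eqref{eq:face}.

\emph{Step 2: the edges of the classical simplex.} Fix $j\ne k$, and let $\rho$ be the projector on $(\ket{\psi_j}+\ket{\psi_k})/\sqrt2$. The diagonal of $\ch{C}(\rho)$ is $(W_j+W_k)/2$. By injectivity, $\ch{C}(\rho)\ne\ch{C}((\psi_j+\psi_k)/2)$, so $\bra{a}\ch{C}(\rho)\ket{b}\ne0$ for some $a\ne b$.

Consider the vectors $u$ with $u\cdot W_j=u\cdot W_k>u\cdot W_l$ for all $l\ne j,k$. By linear independence, they form a nonempty open subset of the hyperplane orthogonal to $W_j-W_k$. Step 1 applies to each of them and gives $u_a=u_b$. Hence $W_j-W_k$ is a multiple of $e_a-e_b$.

\emph{Step 3: the form of the channel.} By Lemma~\ref{lmm:simplex}, after relabeling the inputs, $W_x=D+\lambda e_x$. Each $D_y$ is an off-diagonal entry of $W$, hence nonnegative, and $\sum_yD_y=1-\lambda$. So $D=(1-\lambda)s$ for a probability vector $s$. Lemma~\ref{lmm:positive} shows that $\ch{C}$ is GSD.

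Conversely, let $\ch{C}$ be GSD and invertible, so that $\lambda\ne0$. It is equivalent to the channel $W$ of Eq.~\eqref{eq:W}. By Lemma~\ref{lmm:vertex}, it has a minimal equivalent $V$ of size at most $(d,d)$ that is a vertex, hence of the form $RWE$. Suppose that $V$ has fewer than $d$ inputs or fewer than $d$ outputs. In the game $\sgn(\lambda)I_d$, a deterministic strategy for $V$ is then a strategy for $W$ whose composite map has at most $d-1$ fixed points. By Eq.~\eqref{eq:trace}, the utility of $V$ falls short of that of $W$ by at least $|\lambda|$, a contradiction.

Finally, a classical channel with fewer than $d$ inputs or outputs earns at most $d-1$ in the game $I_d$. Together with Lemma~\ref{lmm:vertex} and Proposition~\ref{prop:gsd}, this gives the last statement.
\end{proof}

The last statement covers an explicit neighborhood of the noiseless channels. Suppose that for some unitary $V$ and some $\epsilon<2/d$ one has $\|\ch{C}(X)-VXV^\dagger\|_1\le\epsilon\|X\|_1$ for all Hermitian $X$. Then $\ch{C}$ is invertible and $U(\ch{C},I_d)\ge d(1-\epsilon/2)>d-1$.

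Lemma~\ref{lmm:vertex} also excludes the universal $1\to2$ cloner~\cite{Wer98}, $\ch{N}(\rho)=\frac{2}{d+1}P_s(\rho\otimes\openone)P_s$, where $P_s$ projects on the symmetric subspace. Write $P_s$ as a finite sum $\sum_{y=1}^lp_y\,\phi_y\otimes\phi_y$ with pure states $\phi_y$ and $p_y>0$. Sending $\phi_y$ and measuring these terms earns $d$ in the game $I_l$. By contrast, the outputs of an orthonormal basis commute. Their largest eigenvalue is $2/(d+1)$ on $d$ common eigenvectors and $1/(d+1)$ on $\binom d2$ others. They therefore earn at most $d(d+3)/(2d+2)<d$, so $\ch{N}$ does not have classical utility.

When the output is a qubit, no further hypothesis is needed. We write a qubit-to-qubit channel as the map $r\mapsto c+Ar$ on Bloch vectors, and set
\begin{align*}
t:=\|A\|,\qquad Q:=t^2\openone-AA^T\ge0.
\end{align*}
The image of the Bloch ball is an ellipsoid with center $c$. The kernel of $Q$ is spanned by the directions of its longest axes.

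\begin{prop}
\label{prop:qubit}
A channel with $\dim\ch{K}=2$ and any input dimension has classical utility if and only if it is GSD. A qubit-to-qubit channel has classical utility if and only if $Qc=0$. In that case, for every game,
\begin{align}
\label{eq:axis}
U(\ch{C},g)=\max_{y,y'}\frac12\sum_x\big[&(1+|c|)g_{x,y}+(1-|c|)g_{x,y'}\nonumber\\
&+t\,|g_{x,y}-g_{x,y'}|\big],
\end{align}
and two orthogonal input states are optimal.
\end{prop}

\begin{proof}
Let $\ch{C}$ have classical utility, and take $W$ from Lemma~\ref{lmm:vertex}, so that $m\le2$. If $m=1$, then $U(\ch{C},I_2)=1$. The channel is then constant, hence GSD with $\lambda=0$. If $m=2$, the columns of $W$ are collinear, and minimality leaves exactly two of them. Every $2\times2$ stochastic matrix with distinct columns has the form~\eqref{eq:W} with $\lambda\ne0$. So Lemma~\ref{lmm:positive} applies. The opposite implication is Proposition~\ref{prop:gsd}.

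The image of a GSD qubit channel lies in a ball of radius $|\lambda|$. It contains both ends of a diameter of that ball, and this diameter lies on a line through the origin. For an ellipsoid, such a diameter is a longest axis with midpoint $c$. Hence $Qc=0$.

Conversely, let $Qc=0$. The case $t=0$ is trivial. Otherwise choose a unit vector $z\in\ker Q$ with $c=|c|z$. The points $c\pm tz$ are images of antipodal pure states, so $|c|+t\le1$. Take $\lambda=t$, let $\Phi$ be $r\mapsto Ar/t$, and let $\sigma$ have Bloch vector $c/(1-t)$, or $0$ if $t=1$. This exhibits $\ch{C}$ as GSD, and Eq.~\eqref{eq:gsd} becomes Eq.~\eqref{eq:axis}.
\end{proof}

For example, a qubit relaxing for a time $\tau>0$ at finite temperature has $A=\diag(e^{-\tau/T_2},e^{-\tau/T_2},e^{-\tau/T_1})$, and $c\ne0$ lies along the third axis. It has classical utility exactly when $T_2\le T_1$. A longest-axis condition also appears in Berry's study of the Holevo capacity~\cite{Ber05}.

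\section{Utility for discrimination games}
\label{sec:discrimination}

In the next two sections, $\ch{C}$ is a qubit-to-qubit channel. We write an effect as $\pi=(w\openone+f\cdot\vec\sigma)/2$, with $|f|\le w$ and $\vec\sigma$ the Pauli matrices. A POVM satisfies $\sum_yw_y=2$ and $\sum_yf_y=0$. An effect has rank at most one exactly when $|f|=w$, and then $w\le1$. The largest and smallest values of $\Tr[\ch{C}(\rho)\pi]$ over states are
\begin{align}
\label{eq:extreme}
\tfrac12\big(w+c\cdot f\pm|A^Tf|\big).
\end{align}

We bound the convex term $|A^Tf|$ by the function
\begin{align*}
F(w,f):=\sqrt{t^2w^2-f^TQf},
\end{align*}
which is concave and agrees with it on rank-one effects. Lorentzian extensions of this kind are familiar from the theory of concurrence~\cite{Hil07}.

\begin{lmm}
\label{lmm:lorentz}
On the cone $|f|\le w$, the following hold.
\begin{enumerate}
\item $|A^Tf|\le F(w,f)$. For $t>0$, equality holds if and only if $|f|=w$.
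\item $F(w,f)F(w',f')\le t^2ww'-f^TQf'$. For $w,w'>0$, equality holds if and only if $Qf/w=Qf'/w'$.
\item $F$ is superadditive and concave.
\end{enumerate}
\end{lmm}

\begin{proof}
The first claim follows from $F^2-|A^Tf|^2=t^2(w^2-|f|^2)$. For the second, homogeneity lets us take $w=w'=1$. Writing $F$ and $F'$ for the two values,
\begin{align*}
2(t^2-f^TQf'-FF')=(F-F')^2+(f-f')^TQ(f-f').
\end{align*}
The right side is nonnegative, and it vanishes exactly when $Qf=Qf'$. Expanding $F(w+w',f+f')^2$ and using the second claim gives superadditivity. With homogeneity, this gives concavity.
\end{proof}

The following formula was known for two letters~\cite{DBB17} and for equal weights~\cite{CGDJ23}.

\begin{prop}
\label{prop:disc}
For every qubit channel and every $g=\diag(g_1,\dots,g_n)$ with $n\ge2$ and $g_1\ge\dots\ge g_n\ge0$,
\begin{align}
\label{eq:disc}
U(\ch{C},g)=\max\Big\{g_1,\ \frac{g_1+g_2+\Delta}{2}\Big\},
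\end{align}
where $\Delta:=\max_{|r|=1}|(g_1-g_2)c+(g_1+g_2)Ar|$. Two orthogonal states are optimal.
\end{prop}

\begin{proof}
Always answering $1$ earns $g_1$. To earn the second value, encode letters $1$ and $2$ in $\pm r$ for a maximizing $r$, and measure along $(g_1-g_2)c+(g_1+g_2)Ar$.

With the best encoding, the payoff is convex in the decoding, so we may take an extremal POVM. If such a POVM has an effect $\pi_y$ of rank two, then $\pi_y=\openone$. Otherwise we could move a small multiple of another nonzero effect into or out of $\pi_y$. The case $\pi_y=\openone$ earns at most $g_1$.

In the remaining case $(w,f):=(w_1,f_1)$ satisfies $|f|=w\le1$. Replace $g_y$ by $g_2$ for all $y\ge2$, and use Lemma~\ref{lmm:lorentz}. Twice the payoff is then at most
\begin{align*}
&g_1[w+c\cdot f+F(w,f)]\\
&\quad+g_2[2-w-c\cdot f+F(2-w,f)].
\end{align*}
Since $F$ is concave and nondecreasing in its first argument,
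\begin{align*}
F(1,f)-F(w,f)\ge F(2-w,f)-F(1,f)\ge0.
\end{align*}
As $g_1\ge g_2$, the bound is therefore at most
\begin{align*}
g_1+g_2+(g_1-g_2)c\cdot f+(g_1+g_2)F(1,f).
\end{align*}

Now move $f$ along $\ker Q$, in a direction that does not decrease $c\cdot f$, until $|f|=1$. This leaves $F(1,f)$ unchanged, and at the end $F(1,f)=|A^Tf|=\max_{|r|=1}f\cdot Ar$. The last expression is thus at most $g_1+g_2+\Delta$.
\end{proof}

The amplitude-damping channel $\ch{A}_\eta$ has $A=\diag(\sqrt\eta,\sqrt\eta,\eta)$ and $c=(0,0,1-\eta)$. The maximum defining $\Delta$ is attained at $r_3=(g_1-g_2)/(g_1+g_2)$. For any number of letters,
\begin{align}
\label{eq:addisc}
U(\ch{A}_\eta,g)=\frac{g_1+g_2+\sqrt{(g_1-g_2)^2+4\eta g_1g_2}}{2}.
\end{align}

\section{Utility for ternary-output games}
\label{sec:ternary}

Two orthogonal states suffice for all binary-output games~\cite{DBB20} and, by Proposition~\ref{prop:disc}, for all discrimination games. We now show that this fails for other games with three outputs. We first construct a family of games that can be solved exactly.

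Assume that $A$ is invertible. Suppose that a unit vector $v$ and numbers $\delta,\kappa\ge0$ satisfy
\begin{align}
\label{eq:stationary}
Qv+\kappa v=\delta c,\quad Qv\ne0,\quad\xi:=\frac{\delta+\kappa}{t^2}<2.
\end{align}
Set $v_1=v$ and $v_2=v_3=-v/2$, and define the positive numbers
\begin{align*}
\alpha_1=\frac{2-\xi}{3},\quad\alpha_2=\alpha_3=\frac{2+2\xi}{3},\quad\beta_y=\alpha_yF(1,v_y).
\end{align*}
Suppose also that real numbers $\gamma_1$ and $\gamma_2=\gamma_3$ satisfy
\begin{align}
\label{eq:gamma}
\gamma_1-\gamma_2=\delta,\qquad|\gamma_y|\le\beta_y.
\end{align}

\begin{lmm}
\label{lmm:ternary}
Let $g$ have three outputs and six inputs $(y,\pm)$. The input $(y,\pm)$ pays $\gamma_y\pm\beta_y$ on output $y$, and zero on the other outputs. Then
\begin{align}
\label{eq:ternary}
U(\ch{C},g)=2(\gamma_2+\alpha_2t^2).
\end{align}
In every optimal decoding, $f_1$ and $f_2$ are linearly independent.
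\end{lmm}

\begin{proof}
We have $\gamma_y+\beta_y\ge0\ge\gamma_y-\beta_y$. By Eq.~\eqref{eq:extreme}, the best encoding for a given decoding earns $\sum_yP_y$, where
\begin{align*}
P_y=\gamma_y(w_y+c\cdot f_y)+\beta_y|A^Tf_y|.
\end{align*}
Lemma~\ref{lmm:lorentz} gives
\begin{align}
\label{eq:tangent}
\beta_y|A^Tf_y|\le\alpha_y(t^2w_y-v_y^TQf_y),
\end{align}
with equality if and only if $|f_y|=w_y$ and $Qf_y=w_yQv_y$.

Define the linear function
\begin{align*}
\ell(w,f):=\gamma_2(w+c\cdot f)+\alpha_2\big(t^2w+\tfrac12v^TQf\big).
\end{align*}
For $y=2,3$, Eq.~\eqref{eq:tangent} says that $P_y\le\ell(w_y,f_y)$. Since $\alpha_1+\alpha_2/2=1$ and $\alpha_2-\alpha_1=\xi$, Eqs.~\eqref{eq:stationary} and~\eqref{eq:gamma} give the second expression
\begin{align*}
\ell(w,f)={}&\gamma_1(w+c\cdot f)+\alpha_1(t^2w-v^TQf)\\
&+\kappa(w-v\cdot f).
\end{align*}
Its last term is nonnegative on effects, so $P_1\le\ell(w_1,f_1)$ as well. Summing over $y$, the payoff is at most $\ell(2,0)$, which is the value in Eq.~\eqref{eq:ternary}.

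To attain it, draw a line through $-v/2$ in a direction in $\ker Q$. It meets the unit sphere in two points $u_2,u_3$, with $-v/2=pu_2+(1-p)u_3$ and $0<p<1$. Take
\begin{align*}
(w_1,f_1)&=\tfrac23(1,v),\\
(w_2,f_2)&=\tfrac43p\,(1,u_2),\\
(w_3,f_3)&=\tfrac43(1-p)(1,u_3).
\end{align*}
These effects form a POVM and saturate all the inequalities.

Any optimal decoding saturates Eq.~\eqref{eq:tangent}. From $\sum_yQf_y=0$ and $Qv\ne0$ we get $w_1=2/3$ and $w_2+w_3=4/3$. Since $w_3\le1$, we have $w_2>0$. If the unit vectors $f_1/w_1$ and $f_2/w_2$ were parallel, applying $Q$ would give $-Qv/2=\pm Qv$, which is false.
\end{proof}

\begin{prop}[Dichotomy for qubit channels]
\label{prop:dichotomy}
Let $\ch{C}$ be an invertible qubit channel. If $Qc=0$, two orthogonal states are optimal for every game. If $Qc\ne0$, then for every $k$ there is a ternary-output game in which every optimal encoding contains at least $k$ distinct pure states.
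\end{prop}

\begin{proof}
The first case is in Proposition~\ref{prop:qubit}. Let $Qc\ne0$. For $\delta>0$, maximize $\delta c\cdot v-v^TQv/2$ over the unit ball. Moving along $\ker Q$ shows that some maximizer $v$ is a unit vector. The first-order condition there reads $\delta c-Qv=\kappa v$, with
\begin{align*}
0\le\kappa=\delta c\cdot v-v^TQv\le\delta.
\end{align*}
If $Qv$ vanished, so would $\delta Qc$. Hence $Qv\ne0$.

As $\delta\to0$ we have $\xi\to0$, while $F(1,v)=|A^Tv|$ is at least the smallest singular value of $A$. So for small $\delta$, Eqs.~\eqref{eq:stationary} and~\eqref{eq:gamma} hold with $\gamma_1=\delta$ and $\gamma_2=0$. Let $g$ be the game of Lemma~\ref{lmm:ternary}.

Add to $g$ further inputs $j=1,\dots,k$, with payoff rows $\epsilon(\cos\theta_j,\sin\theta_j,0)$ and $\theta_j=2\pi j/k$. As $\epsilon\to0$, every limit point of optimal decodings is optimal for $g$. By compactness and Lemma~\ref{lmm:ternary}, for small $\epsilon>0$ every optimal decoding has linearly independent $f_1,f_2$. The only optimal state for input $j$ is then the pure state with Bloch vector along
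\begin{align*}
A^T(f_1\cos\theta_j+f_2\sin\theta_j).
\end{align*}
These $k$ directions are distinct because $A$ is invertible.
\end{proof}

Shared randomness does not help here, since almost every strategy in an optimal mixture must itself be optimal. Non-orthogonal states are known to be useful for the Holevo capacity of qubit channels~\cite{Fuc97,KNR02}, but for that quantity four states always suffice.

As an example, take $\ch{A}_\eta$ with $0<\eta<1$, so that $t^2=\eta$ and $Q=\diag(0,0,\eta(1-\eta))$. The hypotheses of Lemma~\ref{lmm:ternary} hold with
\begin{align*}
v=(0,0,1),\quad\kappa=0,\quad\delta=\eta,\quad\gamma_1=\tfrac{\eta}{3},\quad\gamma_2=-\tfrac{2\eta}{3}.
\end{align*}
Here $\beta_1=\eta/3$ and $\beta_2=\frac23\sqrt{\eta(3+\eta)}$, and the utility is $4\eta/3$. For $\eta=1/5$, multiplying by $15/2$ and dropping a zero row gives
\begin{align*}
g=\begin{pmatrix}1&0&0\\0&3&0\\0&-5&0\\0&0&3\\0&0&-5\end{pmatrix},\qquad U(\ch{A}_{1/5},g)=2.
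\end{align*}
The equality conditions force the decoding to be a trine with one element along the third axis. They also force five distinct signal states, along $A^Tf_1$, $\pm A^Tf_2$, and $\pm A^Tf_3$.

\section{Conclusion and outlook}
\label{sec:conclusion}

We have identified the noise under which the Frenkel--Weiner equivalence survives, for all channels with qubit output and for all invertible channels on $\mathbb{C}^d$ with $U(\ch{C},I_d)>d-1$. In both cases the channels with classical utility are exactly the GSD channels, and Eq.~\eqref{eq:gsd} gives the optimal value of every witness for them. For the remaining invertible qubit channels, discrimination games still reduce to two orthogonal states, but games with three outputs can require any number of states.

For $d\ge3$, Proposition~\ref{prop:main} does not classify non-invertible channels, nor invertible channels that are equivalent to a smaller classical channel. Lemma~\ref{lmm:vertex} gives necessary conditions in both cases. We also have no closed form covering all games for amplitude damping or cloning. Our results show that no single classical channel can supply one.

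Finally, it would be interesting to know whether Proposition~\ref{prop:dichotomy} holds in higher dimensions. That is, does every low-noise channel outside the GSD class require unboundedly many signal states?

\end{document}
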